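\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Sorting Inequality for Labeled Chip-Firing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hopkins, McConville, and Propp states that labeled chip-firing on a line sorts any even number of chips started at one site. We give a one-page proof that uses no prior results on chip-firing. It rests on one family of linear inequalities in the positions of the chips, which every firing move preserves. The same inequalities handle two related systems.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the labeled chip-firing process of Hopkins, McConville, and Propp \cite{HMP}. In ordinary chip-firing on a line, two chips at the same site may be fired, one to each neighboring site. In the labeled process the chips are numbered, and the smaller of the two is the one that goes left. The main theorem of \cite{HMP} says that an even number of chips started at the origin always finish in increasing order, whichever pairs are fired along the way.

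For unlabeled chips, uniqueness of the final configuration follows from local confluence and Newman's Lemma \cite{Newman}. Labeled chip-firing is not locally confluent, and the two earlier proofs of sorting known to us work around this in different ways. The proof in \cite{HMP} shows that unlabeled stabilization preserves a partial order, deduces bounds on the position of each chip, and then analyzes the firing history of a misplaced chip. Klivans and Liscio \cite{KL} start from the unlabeled final configuration and the number of firings at each site \cite{ALSSTW}. They show that the last moves form a diamond in the firing order poset, and they follow each chip through the diamond by a double induction. Their method has since been adapted to binary trees \cite{MN} and star graphs \cite{GLS}.

The proof given here is a direct induction on the number of moves. We write down an inequality that is evident at the start, check in two cases that a move cannot break it, and read the sorted order from it at the end. We need neither unlabeled confluence, nor the firing counts, nor any information about the order of the moves. Termination and the set of final positions come out of the same argument.

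The closest precedent for the inequality is in the work of Galashin, Hopkins, McConville, and Postnikov \cite{GHMP1,GHMP2}, who control firing processes on root systems by confining them to permutohedra. On the line, this amounts to bounding the sum of the positions of a set of chips in terms of the size of the set. Such bounds do not see the labels. What appears to be new here is to let the bound depend also on the label of one chip \emph{outside} the set. We also use three standard devices found in \cite[Proposition 1 and Lemma 7]{HMP}: the sum of the positions, the sum of their squares, and reflection.

Section~\ref{main} contains the complete proof. Section~\ref{related} applies it to two variants from \cite{KL}, and Section~\ref{odd} identifies the step that fails for an odd number of chips.

\section{Sorting}\label{main}

Let $m\ge 1$, and place $n=2m$ chips, labeled $1,\dots,n$, at site $0$ of $\mathbb{Z}$. Write $x_j$ for the current position of chip $j$. A \emph{firing move} selects chips $a<b$ with $x_a=x_b$, decreases $x_a$ by $1$, and increases $x_b$ by $1$. Moves are made for as long as some two chips share a site.

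\begin{theorem}[{\cite[Theorem 13]{HMP}}]\label{sorting}
For every choice of moves the process terminates, and chips $1,\dots,2m$ end at sites $-m,\dots,-1,1,\dots,m$, in that order.
\end{theorem}

In \cite{KL} the chips are named $-m,\dots,-1,1,\dots,m$, so that the theorem says that each chip ends at its label.

For a set $S$ of chips, let $x(S)=\sum_{j\in S}x_j$. For a chip $k\notin S$, define
\begin{equation}\label{phi}
\Phi(S,k)=k+x(S)+\frac{|S|\,(2m-1-|S|)}{2}.
\end{equation}
This is an integer, because $|S|$ and $2m-1-|S|$ have opposite parity. The proof has two steps:
\begin{enumerate}
\item Show that $\Phi$ stays positive throughout the process.
\item Evaluate $\Phi$ on the left half of the final configuration.
\end{enumerate}

\begin{example}
Let $n=4$. Then $\Phi(\{1,3\},2)=3+x_1+x_3$, so positivity says that $x_1+x_3\ge -2$. This prevents chips $1$ and $3$ from ending on the two sites $-2$ and $-1$.
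\end{example}

\begin{lemma}[Sorting Inequality]\label{ineq}
At every stage of the process, $\Phi(S,k)\ge 1$ for all sets $S$ of chips and all chips $k\notin S$.
\end{lemma}

\begin{proof}
At the start $x(S)=0$ and $|S|\le 2m-1$, so $\Phi(S,k)\ge k\ge 1$.

Suppose that all the inequalities hold and that chips $a<b$ are about to fire, so $x_a=x_b$. The move lowers $\Phi(S,k)$ only if $a\in S$ and $b\notin S$, and then it lowers it by $1$. Since $\Phi$ is an integer, it suffices to show for such $S$ that $\Phi(S,k)>1$ before the move.

If $k=b$, exchange the roles of $a$ and $b$. This changes neither $x(S)$ nor $|S|$, so
\begin{equation}\label{exchange}
\Phi(S,b)=\Phi\bigl((S\setminus\{a\})\cup\{b\},\,a\bigr)+(b-a)>1.
\end{equation}
If $k\ne b$, compare $S$ with $S\setminus\{a\}$ and $S\cup\{b\}$, neither of which contains $k$. Their position sums average to $x(S)$, and the quadratic $s(2m-1-s)/2$ exceeds the average of its values at $s-1$ and $s+1$ by $\frac12$. Hence
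\begin{equation}\label{average}
\Phi(S,k)=\frac{\Phi(S\setminus\{a\},k)+\Phi(S\cup\{b\},k)}{2}+\frac12>1.
\end{equation}
In both cases the inequality survives the move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sorting}]
Every move preserves $\sum_j x_j=0$ and increases $\sum_j x_j^2$ by $2$. Lemma~\ref{ineq} with $|S|=1$ bounds the positions from below. As they sum to $0$, they are also bounded from above. So the process terminates.

In the final configuration the positions are distinct. Let $L$ be the set of the $m$ leftmost chips. Then
\begin{equation}\label{half}
x(L)\le -(1+2+\dots+m).
\end{equation}
This is clear if all chips of $L$ are at negative sites. If not, the other $m$ chips are all at positive sites, and \eqref{half} follows from $\sum_j x_j=0$.

For each $k\notin L$, Lemma~\ref{ineq} and \eqref{half} give
\[
1\le \Phi(L,k)=k+x(L)+\frac{m(m-1)}{2}\le k-m.
\]
Thus $L=\{1,\dots,m\}$, and the case $k=m+1$ forces equality in \eqref{half}. For each $k\in L$ we therefore have
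\[
1\le \Phi(L\setminus\{k\},k)=k+x(L)-x_k+\frac{(m-1)m}{2}=k-m-x_k,
\]
that is, $x_k\le k-m-1$. Summed over $k\in L$, both sides equal $-(1+2+\dots+m)$. So $x_k=k-m-1$ for $1\le k\le m$.

Finally, reflect the process, replacing chip $k$ at site $i$ with chip $n+1-k$ at site $-i$. This takes firing moves to firing moves and fixes the initial configuration. Applying what we have proved to the reflected process shows that chips $m+1,\dots,2m$ end at sites $1,\dots,m$, in that order.
\end{proof}

\begin{remark}
When $S$ consists of every chip but $k$, Lemma~\ref{ineq} reads $x_k\le k-1$. This is the position bound of \cite[Lemma 2.8]{KL}. The inequalities for smaller sets take the place of the diamond.
\end{remark}

\section{Related Results}\label{related}

We next reprove two further sorting results of \cite{KL}. Nothing in this section is needed for Theorem~\ref{sorting}.

\subsection{Alternative Initial Configuration}

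The argument above uses very little about the starting point.

\begin{lemma}\label{general}
Let $m,q\ge1$. Suppose that chips $1,\dots,m+q$ start at positions with sum $\binom{q+1}{2}-\binom{m+1}{2}$, and that initially $\Phi(S,k)\ge1$ whenever $k\notin S$. Then the process terminates with chips $1,\dots,m$ at sites $-m,\dots,-1$, in that order.
\end{lemma}

\begin{proof}
The inductive step of Lemma~\ref{ineq} does not depend on the number of chips. The proof of Theorem~\ref{sorting} uses the value of $\sum_j x_j$ twice. For termination, any constant will do. For \eqref{half}, note that $q$ chips at distinct positive sites contribute at least $\binom{q+1}{2}$ to the sum. The rest of that proof, omitting the last paragraph, is unchanged.
\end{proof}

Confluence from the following configuration was conjectured, up to translation and reflection, in \cite{GHMP2}.

\begin{theorem}
Let $m\ge1$. If chips $1,\dots,m$ start at site $0$ and chips $m+1,\dots,2m+1$ start at site $1$, then the chips end at sites $-m,\dots,-1,1,\dots,m+1$, in increasing order.
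\end{theorem}

\begin{proof}
We check the hypotheses of Lemma~\ref{general} with $q=m+1$. The positions sum to $m+1$, as required. If $|S|<2m$, the last two terms of \eqref{phi} are nonnegative. If $|S|=2m$, the last term is $-m$ and $x(S)\ge m$. This places chips $1,\dots,m$.

The reflected process starts with chips $1,\dots,m+1$ at site $-1$ and the others at $0$. For it we use Lemma~\ref{general} with $(m+1,m)$ in place of $(m,q)$. The initial value of \eqref{phi} is then $k+z+|S|(2m-1-|S|)/2$, where $z$ is the number of chips of $S$ at $0$. This is at least $k$ unless $|S|=2m$ and $k>m+1$, in which case it is $k-1\ge1$. This places the remaining chips.
\end{proof}

\subsection{Multiple Edges}

Now start with chips $1,\dots,2rm$ at the origin. A move selects $2r$ chips at one site, sends the lower half left, and sends the upper half right. Weak sorting in this setting was conjectured in \cite{HMP}.

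\begin{theorem}
This process terminates, and chip $k$ ends at the site that Theorem~\ref{sorting} assigns to chip $\lceil k/r\rceil$.
\end{theorem}

\begin{proof}
Put $2m$ markers at the origin. At each move, send one marker left and one marker right from the firing site, so that every site always has $r$ chips per marker. The markers can follow the process of Section~\ref{main}, so there are finitely many moves.

Let $S$ be a set of markers and $k$ a chip. Call $(S,k)$ \emph{admissible} if some marker $\gamma\notin S$ is at the site of $k$. Define $\Phi(S,k)$ by \eqref{phi}, with $\lceil k/r\rceil$ as the first term. We claim that $\Phi\ge1$ on admissible pairs. This is clear at the start.

Suppose that a move sends marker $\alpha$ left and marker $\beta$ right, and that $(S,k)$ is admissible afterward. Some marker now at the site of $k$ made the same step as $k$ (left, right, or none). Interchanging it with $\gamma$ does not affect the new value of $\Phi$, so we may assume that it is $\gamma$. Then $(S,k)$ was also admissible before the move, and only the case $\alpha\in S$, $\beta\notin S$ needs attention. If $\gamma\ne\beta$, then \eqref{average} holds before the move with $\alpha,\beta$ in place of $a,b$. If $\gamma=\beta$, then $k$ moved right, so the smallest fired chip $a$ satisfies $a\le k-r$. Before the move we then have
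\[
\Phi(S,k)=\Phi\bigl((S\setminus\{\alpha\})\cup\{\beta\},\,a\bigr)+\lceil k/r\rceil-\lceil a/r\rceil>1.
\]
This proves the claim.

At the end the markers are at distinct sites, so the set $L$ of the $m$ leftmost markers satisfies \eqref{half}. As in Section~\ref{main}, the inequalities $\Phi(L,k)\ge1$ show that the chips at the sites of $L$ are $1,\dots,rm$, and that \eqref{half} is an equality. For $k\le rm$, removing from $L$ the marker at the site of $k$ gives $x_k\le\lceil k/r\rceil-m-1$. Both sides sum to $-r(1+\dots+m)$, so equality holds for each such $k$. Reflection places the other chips.
\end{proof}

\section{Non-Sorting Cases}\label{odd}

Return to the process of Section~\ref{main}, now with $n\ge3$ odd. As observed in \cite{HMP}, sorting can fail: any one chip can be left at the origin while the others are fired to completion.

If we write $n-1$ for $2m-1$ in \eqref{phi}, then $\Phi\ge1$ still holds at the start, and the identities in \eqref{exchange} and \eqref{average} remain true. However, $\Phi$ may now be a half-integer, so $\Phi>1$ no longer implies $\Phi\ge2$. For $n=3$ we begin with $\Phi(\{2\},1)=\frac32$. Firing chips $2$ and $3$ lowers this to $\frac12$ and ends the process in the order $2,1,3$.

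\section{Discussion}

Each feature of the process has one job in Lemma~\ref{ineq}. Fired chips share a site, so either may stand in for the other in a position sum. The smaller chip goes left, so the exchange \eqref{exchange} gives a strict inequality. The number of chips is even, so the margin of $\frac12$ in \eqref{average} rounds up to a full step.

The argument does not describe the firing order poset, which is of independent interest. We have also not treated the remaining graphs of \cite{KL}, such as the line with a self-loop at every site. It would be interesting to find a sorting inequality there.

\begin{thebibliography}{9}

\bibitem{ALSSTW}
R.~Anderson, L.~Lov\'asz, P.~Shor, J.~Spencer, \'E.~Tardos, and S.~Winograd,
\emph{Disks, balls, and walls: analysis of a combinatorial game},
Amer. Math. Monthly \textbf{96} (1989), 481--493.

\bibitem{GHMP1}
P.~Galashin, S.~Hopkins, T.~McConville, and A.~Postnikov,
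\emph{Root system chip-firing I: interval-firing}, arXiv:1708.04850.

\bibitem{GHMP2}
P.~Galashin, S.~Hopkins, T.~McConville, and A.~Postnikov,
\emph{Root system chip-firing II: central-firing}, arXiv:1708.04849.

\bibitem{GLS}
A.~Gonzalez-Zugasti, R.~Lynch, and D.~Snustad,
\emph{Labeled chip-firing on star graphs}, arXiv:2510.27082.

\bibitem{HMP}
S.~Hopkins, T.~McConville, and J.~Propp,
\emph{Sorting via chip-firing},
Electron. J. Combin. \textbf{24} (2017), no.~3, Paper 3.13.

\bibitem{KL}
C.~Klivans and P.~Liscio,
\emph{Confluence in labeled chip-firing}, arXiv:2006.12324.

\bibitem{MN}
G.~Musiker and S.~Nguyen,
\emph{Labeled chip-firing on binary trees with $2^n-1$ chips}, arXiv:2206.02007.

\bibitem{Newman}
M.~H.~A. Newman,
\emph{On theories with a combinatorial definition of ``equivalence''},
Ann. of Math. (2) \textbf{43} (1942), 223--243.

\end{thebibliography}

\end{document}
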